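\documentclass[11pt]{amsart}
\usepackage[margin=7em]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bbJ}{\mathbb J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rJ}{\mathrm J}
\newcommand{\rS}{\mathrm S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
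\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Hida theory for cusp forms on the exceptional tube domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish Hida theory for scalar-valued cusp forms on the tube domain of type $E_7$, at every prime $p$ and every tame level (in even weights if $p=2$). The ordinary $\Lambda$-adic cusp forms are a free module of finite rank, the control theorem holds integrally in all weights $k\ge19$, and every ordinary cusp form of positive weight lies in a family. The proof requires neither an integral model of the Shimura variety nor a lift of its Hasse invariant.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

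Building on the $p$-adic modular forms of Serre~\cite{Se} and Katz~\cite{Ka1,Ka2}, Hida~\cite{Hi1} arranges the ordinary elliptic cusp forms of varying weight into finitely many $p$-adic families. In the formulation of Wiles~\cite{Wi}, a family is a single Fourier series whose coefficients are Iwasawa functions of the weight. Such series are basic to the theory of $p$-adic $L$-functions and of Eisenstein congruences. Taylor~\cite{Ta} constructs families of Siegel modular forms. Hida~\cite{Hi2} and Pilloni~\cite{Pi} prove control theorems for Shimura varieties of PEL type and for Siegel varieties, using the Igusa tower and the Hasse invariant of the universal abelian variety.

The arithmetic quotients of the $27$-dimensional exceptional tube domain are not of abelian type, and no moduli interpretation of them is known. The arithmetic of modular forms on this domain begins with Baily~\cite{Ba1,Ba2}, and Kim and Yamauchi~\cite{KY} construct cusp forms on it. Integral canonical models have been obtained at all sufficiently large primes~\cite{BST} (see also~\cite{MY}). Cohomological methods such as Urban's~\cite{Ur} interpolate Hecke eigenvalues for general groups, but they do not interpolate Fourier coefficients. To our knowledge, no control theorem for Fourier expansions on the exceptional domain has been proved for any prime. We prove one for all primes. To state it, we need some notation.

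Let $\fJ$ be the exceptional Jordan algebra, and let $\Gamma=\bG(\ZZ)$ be Baily's modular group of type $E_7$ (for details, see Section~\ref{sec:prelim}). Throughout, $p$ is a prime, $N\ge3$ is prime to $p$, and $\Gamma'\subseteq\Gamma$ is a subgroup which contains the principal congruence subgroup $\Gamma(N)$. The case $\Gamma'=\Gamma$ is allowed. Put $\Gamma_0:=\Gamma'\cap\Gamma_0(p)$. We fix an isomorphism $\CC_p\cong\CC$ and a finite extension $K/\QQ_p$ which contains the $Np$-th roots of unity. Its ring of integers is $\cO$, with uniformizer $\varpi$ and residue field $\FF$ of cardinality $q$. Thus $q\equiv1\pmod N$.

Write $e(x):=\exp(2\pi ix)$, and let $\rS_k(\cO)$ be the module of cusp forms of weight $k$ for $\Gamma_0$ with Fourier coefficients in $\cO$. It spans the space of all cusp forms of weight $k$ for $\Gamma_0$ (Corollary~\ref{cor:integral}). The Hecke operator attached to $Z\mapsto Z/q$ acts on it by
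\[
\Big(\sum_{T>0}c(T)\,e((T,Z))\Big)\Big|\,U:=\sum_{T>0}c(qT)\,e((T,Z)),
\]
where $T$ runs through the positive definite elements of $N^{-1}\fJ(\ZZ)$. The module $\rS_k^{\ord}(\cO)$ of ordinary cusp forms is the image of the idempotent $\varepsilon:=\lim_nU^{n!}$.

Set $(d_p,u):=(p-1,1+p)$ if $p$ is odd, and $(d_2,u):=(2,5)$ if $p=2$. Fix an integer $k_0\ge19$, which we require to be even if $p=2$. Let $\Lambda:=\cO[[t]]$ and $P_k:=(1+t-u^k)$. We denote by $\bbS$ the $\Lambda$-module of series $\sum_{T>0}c(T)e((T,Z))$ with $c(T)\in\Lambda$ whose reduction modulo $P_k$ lies in $\rS_k^{\ord}(\cO)$ for all sufficiently large $k\equiv k_0\pmod{d_p}$. Our main theorem describes this module and its specializations.

\begin{theorem}\label{thm:main}
The $\Lambda$-module $\bbS$ is free of finite rank. Let $k\equiv k_0\pmod{d_p}$.
\begin{enumerate}[a)]
\item If $k\ge19$, then reduction modulo $P_k$ is an isomorphism $\bbS/P_k\bbS\cong\rS_k^{\ord}(\cO)$.
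\item If $1\le k\le18$, then every element of $\rS_k^{\ord}(\cO)$ is the reduction modulo $P_k$ of an element of $\bbS$.
\end{enumerate}
\end{theorem}

The canonical bundle has weight $18$, so the bound $k\ge19$ corresponds to the bound $k\ge3$ for elliptic modular forms. Part b) includes the non-cohomological weights. We do not assume that $\Gamma'$ is neat. Since $\dim\rS_k(\CC)$ grows like $k^{27}$, the following consequence is a strong finiteness statement.

\begin{corollary}\label{cor:congruences}
The rank of $\rS_k^{\ord}(\cO)$ is the same for all $k\ge19$ with $k\equiv k_0\pmod{d_p}$. If $k\ge1$ and $k'\ge19$ lie in this class and $k\equiv k'\pmod{p^{n-1}}$, then every element of $\rS_k^{\ord}(\cO)$ is congruent modulo $p^n$ to an element of $\rS_{k'}^{\ord}(\cO)$.
\end{corollary}

We also obtain families of eigenforms. Let $\cO^{\mathrm{ur}}$ be the completed maximal unramified extension of $\cO$, and put $\Lambda^{\mathrm{ur}}:=\cO^{\mathrm{ur}}[[t]]$.

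\begin{corollary}\label{cor:hecke}
The Hecke operators at the primes $\ell\nmid Np$ act on $\bbS\otimes\Lambda^{\mathrm{ur}}$, compatibly with specialization. Let $F\in\rS_k^{\ord}(\cO)$ be an eigenform for them, where $k\ge1$ and $k\equiv k_0\pmod{d_p}$. Then there are a domain $\mathbb I\supseteq\Lambda^{\mathrm{ur}}$, finite over $\Lambda^{\mathrm{ur}}$, and an eigenvector in $\bbS\otimes\mathbb I$ whose eigenvalues specialize to those of $F$ at a prime above $P_k$.
\end{corollary}

The usual way to change the weight is to multiply by a modular form that is congruent to $1$. Baily's Eisenstein series do not always provide one: their coefficient at the identity matrix is $2^{15}\prod_{j=0}^2(k-4j)/B_{k-4j}$ (see~\cite{KY}), so the series of weight $36$ is not congruent to $1$ modulo $37$. We use the Frobenius map instead. If $F$ is ordinary of weight $k$, then $\varepsilon(F^q|U)$ has weight $qk$ and is congruent to $F$. Iteration moves every $p$-adic weight towards one point of weight space, and we show that this forces the reduction of the ordinary part to be independent of the weight.

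The only geometry that we use is that of powers of the universal elliptic curve. Raum and Richter~\cite{RR} use Fourier-Jacobi coefficients of matrix index to transfer congruence properties from elliptic to Siegel modular forms, and Richter and Westerholt-Raum~\cite{RW} obtain Sturm bounds by specializing such coefficients at torsion points. We employ both techniques. The passage from formal series to modular forms goes back to Bruinier and Westerholt-Raum~\cite{BW}. Pollack~\cite{Po} proves such a convergence theorem for tube domains including $E_7$, and we follow his strategy for the version that we need.

The paper has two parts. Section~\ref{sec:jacobi} treats Jacobi forms modulo $p$ and $p$-adic Jacobi forms, and ends with a classicality criterion. Section~\ref{sec:E7} treats the exceptional domain. In Section~\ref{sec:formal} we study formal Fourier-Jacobi series, and in Sections~\ref{sec:ordinary} and~\ref{sec:weight} we develop Hida theory for their $p$-adic analogs. Section~\ref{sec:proofs} contains the proofs of the results above, and Section~\ref{sec:example} gives an example.

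\section{Jacobi forms}\label{sec:jacobi}

\subsection{Preliminaries}
Put $\Sigma:=\mathrm{SL}_2(\ZZ)$, with its usual congruence subgroups $\Sigma(N)$ and $\Sigma_0(p)$. An \emph{index} is a positive definite quadratic form $m:\ZZ^{16}\to\ZZ$, and $m(x,y):=m(x+y)-m(x)-m(y)$. For a function $\phi$ on $\mathbb H\times\CC^{16}$, an integral matrix $\alpha=\smat abcd$ of positive determinant, and $\lambda,\mu\in\ZZ^{16}$, set
\begin{align*}
(\phi|_{k,m}\alpha)(\tau,z)&:=(c\tau+d)^{-k}\,e\Big(\frac{-c\,m(z)}{c\tau+d}\Big)\,\phi\Big(\alpha\tau,\frac z{c\tau+d}\Big),\\
(\phi|_m[\lambda,\mu])(\tau,z)&:=e\big(m(\lambda)\tau+m(\lambda,z)\big)\,\phi(\tau,z+\lambda\tau+\mu).
\end{align*}
We call the functions $\phi|\gamma$ with $\gamma\in\Sigma$ the \emph{conjugates} of $\phi$. A weakly holomorphic Jacobi form for a congruence subgroup of $\Sigma$ is a holomorphic function which is invariant under that group and under all $[\lambda,\mu]$, and whose conjugates have expansions $\sum c(n,r)e(n\tau+r\cdot z)$ with $n$ bounded below. Put
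\[
\Delta(n,r):=\min_{\lambda\in\RR^{16}}\big(n+r\cdot\lambda+m(\lambda)\big).
\]
The form is a cusp form if all its conjugates are supported on $\Delta>0$.

We recall the algebraic description of these forms (compare~\cite{Kr}). Let $Y$ be the geometrically connected affine modular curve of level $\Sigma(N)$ over $\cO$, with coordinate ring $\cO[Y]$, universal elliptic curve $E$, and Hodge bundle $\omega$. Write $m=\sum_ja_j\ell_j^2$ with $a_j\in\ZZ$, where $\ell_j$ runs through the linear forms $z_i$ and $z_i+z_{i'}$ ($i<i'$). Define
\[
\cL_m:=\bigotimes_j\ell_j^*\big(\cO_E(2[0])\otimes\omega^2\big)^{a_j},\qquad
\Theta_m:=\prod_j\phi_{-2,1}(\tau,\ell_j(z))^{a_j},\qquad
\rJ_{k,m}:=H^0(E^{16},\cL_m\otimes\omega^k),
\]
where $\phi_{-2,1}$ is the weak Jacobi form of weight $-2$ and index $1$ of~\cite{EZ}, normalized to begin with $e(z)-2+e(-z)$. Both $\cL_m$ and $\Theta_m$ are multiplicative in $m$. Since $\cL_m$ is ample on the fibers, $\rJ_{k,m}$ is a finite projective $\cO[Y]$-module whose formation commutes with base change.

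The Fourier expansion of a section is obtained by evaluating it on the Tate curve over $\cO((\xi))$, where $\xi=e(\tau/N)$, and multiplying by $\Theta_m$. This identifies $\rJ_{k,m}\otimes\cO((\xi))$ with the free $\cO((\xi))$-module of series invariant under all $[\lambda,\mu]$, which has a basis of theta series. Indeed, the ranks agree, and by Tate's uniformization the map is injective at each closed point of $\operatorname{Spec}\cO((\xi))$. We record three standard consequences.
\begin{enumerate}[(J1)]
\item The module $\rJ_{k,m}$ consists of the weakly holomorphic Jacobi forms for $\Sigma(N)$ with coefficients in $\cO$. It is stable under $\Sigma$, and the expansion is injective on $\rJ_{k,m}/\varpi^n$.
\item Call an element of $\rJ_{k,m}/\varpi^n$ \emph{cuspidal} if all its conjugates are supported on $\Delta>0$. This condition defines an extension of $\rJ_{k,m}$ to a vector bundle on the compactification of $Y$. Hence there are finitely many cuspidal elements for each $n$, and their inverse limit is the module of cusp forms in $\rJ_{k,m}$.
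\item For any $N'\ge3$, the same construction over $\ZZ[1/N',e(1/N')]$ shows that the Jacobi cusp forms for $\Sigma(N')$ are spanned by forms all of whose conjugates have coefficients in $\QQ(e(1/N'))$ with bounded denominators.
\end{enumerate}

For a power $Q$ of $p$, define
\[
\Big(\sum c(n,r)e(n\tau+r\cdot z)\Big)\Big|\,U_Q:=\sum c(Qn,Qr)e(n\tau+r\cdot z)\qquad(n\in N^{-1}\ZZ,\ r\in\ZZ^{16}),
\]
and abbreviate $U:=U_q$. Finally, $E_w$ is the Eisenstein series for $\Sigma$ of weight $w$ with constant term $1$. It is congruent to $1$ modulo $p^{n+1}$ if $d_pp^n\mid w$.

\subsection{Jacobi forms modulo $p$}
The point of the next two lemmas is that they are uniform in the index.

\begin{lemma}\label{la:sturm}
Let $\phi$ be a weakly holomorphic Jacobi form of weight $k$ whose conjugates have coefficients in $K$ with bounded denominators. If the coefficients with $\Delta\le k/12$ of all conjugates lie in $\cO$, then all coefficients of $\phi$ lie in $\cO$.
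\end{lemma}
\begin{proof}
After scaling, it is enough to show the following: if the conjugates have coefficients in $\cO$, and those with $\Delta\le k/12$ vanish modulo $\varpi$, then $\phi\equiv0\pmod\varpi$. Let $\ell\ne p$ be a prime. For $\gamma\in\Sigma$ and $\lambda,\mu\in\ell^{-1}\ZZ^{16}$ consider
\[
f(\tau):=\big(e(m(\lambda)\tau)\,(\phi|\gamma)(\tau,\lambda\tau+\mu)\big)^{\ell^2}.
\]
This function depends only on $\phi|\gamma$ and on $\lambda,\mu$ modulo $\ZZ^{16}$, and $\Sigma$ permutes these finitely many functions in weight $k\ell^2$. They have coefficients in an unramified extension of $\cO$, and their reductions have order greater than $k\ell^2/12$. Their $j$-th elementary symmetric function is therefore a weakly holomorphic modular form for $\Sigma$ of weight $jk\ell^2$ whose reduction has order greater than $jk\ell^2/12$. This reduction vanishes for all $j\ge1$, and hence every $f$ vanishes modulo $\varpi$.

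Take $\lambda=0$. For each $n$, the Laurent polynomial $\sum_rc(n,r)\zeta^r$ then vanishes modulo $\varpi$ at all $\ell$-torsion points of $\mathbb G_m^{16}$. Since $\ell$ is arbitrary, it vanishes modulo $\varpi$.
\end{proof}

\begin{lemma}\label{la:cartier}
Let $k\ge19$ and $w\equiv k\pmod{p-1}$. If $Q$ is a power of $q$ with $Q(k-18)\ge w-18$, then $U_Q$ maps $\rJ_{w,Qm}/\varpi$ into $\rJ_{k,m}/\varpi$ for every index $m$.
\end{lemma}
\begin{proof}
The Hasse invariant of $Y$ has weight $p-1$ and expansion $1$, so we may assume that $w=Q(k-18)+18$. By the Kodaira-Spencer isomorphism, the canonical bundle of the smooth $17$-dimensional variety $E^{16}\otimes\FF$ is $\omega^{18}$. For $\mathcal M:=\cL_m\otimes\omega^{k-18}$, the iterated Cartier operator is thus a map
\[
\rJ_{w,Qm}/\varpi=H^0(\omega^{18}\otimes\mathcal M^Q)\longrightarrow H^0(\omega^{18}\otimes\mathcal M)=\rJ_{k,m}/\varpi.
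\]
On the Tate curve, the canonical generator of $\omega^{18}$ is a constant multiple of $d\log\xi\wedge d\log\zeta_1\wedge\dots\wedge d\log\zeta_{16}$, where $\zeta_i=e(z_i)$. With respect to this generator, the Cartier operator extracts the $Q$-th roots of those monomials which are $Q$-th powers and annihilates the others. Since $\Theta_{Qm}=\Theta_m^Q$ and $c^Q=c$ for $c\in\FF$, it acts on Fourier expansions as $U_Q$.
\end{proof}

\subsection{$p$-adic Jacobi forms}
Let $\bbV$ be Katz's ring of $p$-adic modular functions on $Y$. We use the following facts~\cite{Ka1,Ka2}. The ring $\bbV$ is $p$-adically complete and flat over $\cO$. Its quotient $\bbV/\varpi^n$ is the coordinate ring of the Igusa tower, a pro-\'etale $\ZZ_p^\times$-torsor over the ordinary locus of $Y\otimes\cO/\varpi^n$ which trivializes $\omega$. The actions of $\ZZ_p^\times$ and $\Sigma$ commute, and the expansion $\bbV/\varpi\to\FF((\xi))$ is injective. Division by the canonical subgroup of order $q$ gives an $\cO$-algebra endomorphism $V$ of $\bbV$, which commutes with both actions and sends $\xi$ to $\xi^q$ in expansions.

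Put $\bbJ_m:=\rJ_{0,m}\otimes_{\cO[Y]}\bbV$. There are product maps $\bbJ_m\times\bbJ_{m'}\to\bbJ_{m+m'}$. If $H$ is an $\cO$-module of finite cardinality, then induction on its length shows that elements of $\bbJ_m\otimes_\cO H$ are determined by their $H$-valued Fourier expansions, and we identify them with these. Cuspidality is defined as in (J2).

An element has \emph{weight $k$} if every $v\in\ZZ_p^\times$ acts on it by $v^k$, the action being normalized so that $\rJ_{k,m}\subset\bbJ_m$ has weight $k$. The ordinary locus modulo $p^n$ is obtained by inverting $E_{d_pp^n}$. Hence the part of weight $k$ of $\bbJ_m/p^n$ (or of $\bbJ_m/\varpi^n$) is the increasing union of the images of $\rJ_{w,m}$ for $w\equiv k\pmod{d_pp^n}$.

\begin{definition}
A family of elements $\phi_i\in\bbJ_{m_i}\otimes H$ is \emph{bounded} if there is a finitely generated $\cO[Y]$-submodule $B\subseteq\bbV\otimes H$ with $\phi_i\in\rJ_{0,m_i}\otimes B$ for all $i$. A family of elements $\phi_i\in\bbJ_{m_i}$ is bounded if it is bounded modulo every power of $p$.
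\end{definition}

A family of weight $k$ modulo $p^n$ is thus bounded if and only if it comes from the modules $\rJ_{w,m_i}$ for a single $w\equiv k\pmod{d_pp^n}$. The next lemma adapts Serre's trace argument~\cite[\S3]{Se}.

\begin{lemma}\label{la:trace}
Fix $k$. Consider the Jacobi cusp forms of weight $k$ and arbitrary index $m$ for $\Sigma(N)\cap\Sigma_0(p)$ all of whose conjugates have coefficients in $\cO$. They form a bounded family of elements of weight $k$ of the modules $\bbJ_m$. The classical action of $\Sigma_0(p)$ on them agrees with its action on $\bbJ_m$.
\end{lemma}
\begin{proof}
Put $b:=2d_p$ and $g(\tau):=E_b(\tau)-p^bE_b(p\tau)\equiv1\pmod p$. If $\gamma\in\Sigma\setminus\Sigma_0(p)$, then $g|_b\gamma=E_b(\tau)-E_b((\tau+j)/p)$ for some $j$, and this is divisible by $p$. For $\phi$ as in the statement, the trace of $\phi g^{p^n}$ from $\Sigma(N)\cap\Sigma_0(p)$ to $\Sigma(N)$ therefore lies in $\rJ_{k+bp^n,m}$ and is congruent to $\phi$ modulo $p^n$. This construction commutes with $\Sigma_0(p)$.
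\end{proof}

Choose $\sigma\in\Sigma$ with $\sigma\equiv\diag(p^{-1},p)\pmod N$. For $\phi$ of index $pm$, put
\[
\phi|R:=\sum_{\lambda\in(\ZZ/p\ZZ)^{16}}e\big(m(\lambda)\tau+m(\lambda,z)\big)\,(\phi|\sigma)(p\tau,z+\lambda\tau),\qquad
\cT_w:=U_p+p^{w-17}R.
\]

\begin{lemma}\label{la:operators}
\begin{enumerate}[a)]
\item If $w\ge17$, then $\cT_w$ maps $\rJ_{w,pm}$ into $\rJ_{w,m}$. In particular, $U_p$ maps $\rJ_{w,pm}/p^n$ into $\rJ_{w,m}/p^n$ if $w\ge n+17$. Moreover, $U_p$ maps Jacobi cusp forms for $\Sigma(N)\cap\Sigma_0(p)$ of index $pm$ to such forms of index $m$.
\item For every $k$, the operators $U_p$ and $R$ map the part of weight $k$ of $\bbJ_{pm}/p^n$ to that of $\bbJ_m/p^n$. They preserve boundedness and cuspidality.
\item For every $\cO$-module $H$ of finite cardinality, $U$ maps $\bbJ_{qm}\otimes H$ to $\bbJ_m\otimes H$. It preserves boundedness and commutes with $\ZZ_p^\times$ and $\Sigma$.
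\end{enumerate}
\end{lemma}
\begin{proof}
a) Let $\mathcal D$ be the set of integral matrices of determinant $p$ which are congruent to $\diag(1,p)$ modulo $N$. For $\phi\in\rJ_{w,pm}$, $\alpha\in\mathcal D$, and $\gamma\in\Sigma$, a direct computation gives
\[
\phi|_{w,m}(\gamma\alpha)=(\phi|_{w,pm}\gamma)|_{w,m}\alpha,\qquad
\phi|_{w,m}(\alpha\gamma)=(\phi|_{w,m}\alpha)|_{w,m}\gamma,
\]
and shows that $\phi|_{w,m}\alpha$ is invariant under $|_m[\lambda,\mu]$ for $\lambda,\mu\in p\ZZ^{16}$. Hence
\[
p^{w-33}\sum_{\alpha\in\Sigma(N)\backslash\mathcal D}\ \sum_{\lambda,\mu\bmod p}\phi|_{w,m}\alpha|_m[\lambda,\mu]
\]
is a weakly holomorphic Jacobi form of index $m$ for $\Sigma(N)$. The representatives $\smat1{jN}0p$ with $0\le j<p$ contribute $\phi|U_p$, and the remaining representative $\sigma\,\diag(p,1)$ contributes $p^{w-17}\phi|R$. So this form is $\phi|\cT_w$, and it has integral coefficients. The first $p$ matrices represent the corresponding double coset for $\Sigma(N)\cap\Sigma_0(p)$, which gives the last assertion. We also note that
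\begin{equation}\label{eq:twist}
(\phi|\cT_w)|\gamma=(\phi|\gamma')|\cT_w\qquad\text{if }\gamma'\equiv\diag(1,p)\,\gamma\,\diag(1,p)^{-1}\pmod N.
\end{equation}

b) A bounded family of weight $k$ comes from forms $\phi\in\rJ_{w,pm}$ for a single $w\ge n+17$. For $U_p$ we apply a). For $R$, put $n':=n+w$, choose $w'\ge n'+17$ with $w'\equiv w\pmod{d_pp^{n'}}$, and observe that
\[
p^{w-17}\phi|R\equiv E_{w'-w}\cdot(\phi|\cT_w)-(E_{w'-w}\phi)|\cT_{w'}\pmod{p^{n'}}.
\]
By (J1), $\phi|R$ modulo $p^n$ comes from $\rJ_{w',m}$. These formulas show that \eqref{eq:twist} holds for $U_p$ and $R$ as well. Both operators rescale $\Delta$ by a positive factor, so they preserve cuspidality.

c) Since $q\equiv1\pmod N$, part b) and \eqref{eq:twist} give the claim in weight $0$. Let $p^nH=0$. Modulo $\varpi$, the ring $\bbV$ is ind-\'etale over its part of weight $0$, and $V$ is the $q$-th power map. Therefore $V(\bbV)$ generates $\bbV/p^n$ as a module over its part of weight $0$. A bounded family can thus be written as $\phi_i=\sum_j\phi_{ij}V(f_j)$, with finitely many fixed $f_j\in\bbV\otimes H$ and a bounded family $(\phi_{ij})$ of weight $0$. Now $\phi_i|U=\sum_j(\phi_{ij}|U)f_j$, and all assertions follow.
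\end{proof}

\subsection{A classicality criterion}
As in Hida's treatment of elliptic modular forms, we compare $U$ with a Hecke operator of level prime to $p$.

\begin{proposition}\label{prop:classical}
Let $k\ge19$. Let $\phi_i\in\bbJ_{q^im}$ $(i\ge0)$ be a bounded sequence of cuspidal elements of weight $k$ with $\phi_i=\phi_{i+1}|U$. Then $\phi_0$ is a Jacobi cusp form of weight $k$ for $\Sigma(N)\cap\Sigma_0(p)$.
\end{proposition}
\begin{proof}
Write $q=p^f$ and $\cT:=\cT_k^f$. By Lemma~\ref{la:operators}, $\cT$ acts on elements of weight $k$ and preserves boundedness, cuspidality, and the modules $\rJ_{k,\bullet}$. Moreover, $\cT\equiv U\pmod p$.

We claim that for every $n$ and every $w\equiv k\pmod{d_pp^n}$ there is a $j$ such that $\cT^j$ maps $\rJ_{w,q^jm'}/\varpi^n$ into $\rJ_{k,m'}/\varpi^n$ for all indices $m'$. Indeed, Lemmas~\ref{la:cartier} and~\ref{la:operators} yield $j_1$ and $w'\equiv k\pmod{d_pp^n}$, independent of the index, such that for $\phi\in\rJ_{w,\bullet}$ we have
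\[
\phi|\cT^{j_1}\equiv\psi+\varpi\phi'\pmod{\varpi^n}\qquad\text{with }\psi\in\rJ_{k,\bullet},\ \phi'\in\rJ_{w',\bullet}.
\]
The claim follows by induction on $n$.

Fix $i$. For every $n$ and for large $j$, the element $\phi_{i+j}|\cT^j$ gives a cuspidal element of $\rJ_{k,q^im}/\varpi^n$ which is congruent to $\phi_i$ modulo $\varpi$. An inverse limit of nonempty finite sets is nonempty, so (J2) provides a cusp form $\psi_i\in\rJ_{k,q^im}$ with $\psi_i\equiv\phi_i\pmod\varpi$.

Let $C_i$ be the module of Jacobi cusp forms of weight $k$ and index $q^im$ for $\Sigma(N)\cap\Sigma_0(p)$ with coefficients in $\cO$. It is finitely generated, hence compact, and it contains $\psi_j|U^{j-i}$ for all $j\ge i$. Choose a sequence $j\to\infty$ along which $\psi_j|U^{j-i}$ converges for every $i$, say to $\eta_i\in C_i$. Then $\eta_i=\eta_{i+1}|U$ and $\eta_i\equiv\phi_i\pmod\varpi$. The $\eta_i$ are cuspidal of weight $k$ by Lemma~\ref{la:operators}~b). They are bounded, because by Lemma~\ref{la:operators}~a) they come from $\rJ_{w,\bullet}/p^n$ for any $w\ge\max(k,n+17)$ with $w\equiv k\pmod{d_pp^n}$.

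Hence the sequence $(\phi_i-\eta_i)/\varpi$ again satisfies the hypotheses. Iterating, we see that $\phi_0$ is a limit of elements of $C_0$, and so $\phi_0\in C_0$.
\end{proof}

\section{Modular forms on the exceptional domain}\label{sec:E7}

\subsection{Preliminaries}\label{sec:prelim}
Our references are~\cite{Ba1} and \cite[\S\S2--5]{KY}. Let $\mathfrak o$ be the integral Cayley numbers. With their norm form they are an $E_8$ lattice of minimum $1$. The lattice $\fJ(\ZZ)$ of Hermitian $3\times3$ matrices over $\mathfrak o$ carries a cubic form $\det$, and it is self-dual for the trace pairing $(\,\cdot\,,\cdot\,)$. The exceptional domain is the set of $Z\in\fJ(\CC)$ with positive definite imaginary part.

Let $\bG$ be the simply connected group of type $E_7$ and rational rank $3$ which acts on this domain. It is reductive over $\ZZ$ and split over every $\ZZ_\ell$ (see~\cite{Gr}). Let $\bP=\bL\bN$ be the parabolic subgroup acting by affine maps, where $\bN\cong\fJ$ acts by translations, and let $\overline\bN$ be opposite to $\bN$. The derived group $\bL'$ is the stabilizer of $\det$, which is simply connected of type $E_6$. We put
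\[
\Gamma_\infty:=\bL'(\ZZ)\bN(\ZZ),\qquad\Gamma_0(p):=\{\gamma\in\Gamma:\ \gamma\bmod p\in\bP(\FF_p)\}.
\]
The slash action of weight $k$ is normalized so that $Z\mapsto-Z^{-1}$ has automorphy factor $(\pm\det Z)^k$. Baily shows that $\Gamma$ is generated by this inversion and $\bN(\ZZ)$, and that $\bG(\QQ)=\Gamma\bP(\QQ)$. A modular form $F$ is thus a cusp form if and only if $F|\gamma$ is supported on positive definite indices for all $\gamma\in\Gamma$.

Decompose $Z=\smat\tau z{z^*}W$ and $T=\smat nr{r^*}M$ with $2\times2$ blocks $W$ and $M$, where ${}^*$ is the Cayley conjugate transpose. Then $(T,Z)=n\tau+(r,z)+(M,W)$, where $(r,z)$ is a unimodular pairing on $\mathfrak o^2\cong\ZZ^{16}$. There is a root embedding $\mathrm{SL}_2\to\bG$ over $\ZZ$, through which $\gamma=\smat abcd\in\Sigma$ acts by
\begin{equation}\label{eq:sl2}
(\tau,z,W)\longmapsto\Big(\gamma\tau,\ \frac z{c\tau+d},\ W-\frac{c\,z^*z}{c\tau+d}\Big)
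\end{equation}
with automorphy factor $c\tau+d$. For $T>0$ put $\Delta(T):=\det T/\det M=1/(T^{-1})_{11}$. Equivalence of elements of $\fJ(\QQ)$ refers to the action of $\bL'(\ZZ)$.

\begin{lemma}\label{la:reduction}
Every positive definite $T\in\fJ(\QQ)$ is equivalent to one with $\Delta(T)\ge\frac12(\det T)^{1/3}$. Every singular positive semi-definite $T\in\fJ(\QQ)$ is equivalent to one with $T_{11}=0$. The positive definite elements of $N^{-1}\fJ(\ZZ)$ of bounded determinant fall into finitely many classes.
\end{lemma}
\begin{proof}
This is Hermite's argument. Let $A\in\fJ(\QQ)$ be positive semi-definite, with leading principal minors $d_1$, $d_1d_2$, and $d_1d_2d_3$. Choose $A$ in its class so that $d_1$ is minimal, and if $d_1>0$, so that $d_2$ is then minimal. Suppose that $d_1>0$. Every real Cayley number differs from an element of $\mathfrak o$ by one of norm at most $\frac12$. By elementary transformations, which do not change the $d_i$, we may therefore assume that the off-diagonal entries of the unipotent factor in the triangular decomposition of $A$ have norm at most $\frac12$. Interchanging adjacent coordinates and using minimality, we find $d_2\ge d_1/2$ and then $d_3\ge d_2/2$.

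Thus $d_1\le2(\det A)^{1/3}$ in all cases. This gives the second assertion. It gives the first one on taking $A=T^{-1}$, since $\bL'(\ZZ)$ is stable under taking adjoints. In the situation of the third one, $d_1\ge1/N$, so that all $d_i$, and hence $A$, are bounded.
\end{proof}

Let $\iota:=\smat0{-1}10\in\Sigma$. Let $\bQ$ be the parabolic subgroup which normalizes the root group of translations $\tau\mapsto\tau+b$. Its derived group $\bQ'$ centralizes these translations, and is an extension of $\mathrm{Spin}(2,10)$ by a Heisenberg group.

\begin{lemma}\label{la:groups}
The group $\Gamma$ is generated by $\Gamma_\infty$ and $\Sigma$, and $\Gamma_0(p)$ is generated by $\Gamma_\infty$ and $\Sigma_0(p)$. Moreover, $\Gamma=\Gamma_0(p)\,\iota\,\bL'(\ZZ)\,\bQ'(\ZZ)$.
\end{lemma}
\begin{proof}
The inversion is a product of three $\bL'(\ZZ)$-conjugates of $\iota^{\pm1}$, which proves the first claim.

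For the second claim we use two theorems on a simply connected, absolutely simple group over $\QQ$ of rank at least two. First, arithmetic subgroups of the unipotent radicals of two opposite minimal parabolic subgroups generate an arithmetic group~\cite{Ra2,Ve}. Second, the congruence kernel is central~\cite{Ra1}, and it is trivial if the group of real points is not simply connected~\cite{PR}. The latter condition holds for $\bG$, which is of Hermitian type.

The group $\Gamma^\flat$ generated by $\Gamma_\infty$ and $\Sigma_0(p)$ contains $\overline\bN(p\ZZ)$, because the $\bL'(\ZZ)$-orbit of $\diag(1,0,0)$ spans $\fJ(\ZZ)$. Hence $\Gamma^\flat$ is a congruence subgroup, and it suffices to find its closure in $\bG(\widehat\ZZ)$. By strong approximation, this closure contains $\bN(\widehat\ZZ)$, $\overline\bN(p\widehat\ZZ)$, and $\bL'(\widehat\ZZ)$. For $\ell\ne p$ it thus contains all root groups over $\ZZ_\ell$, and hence $\bG(\ZZ_\ell)$. It also contains the diagonal torus of $\mathrm{SL}_2(\ZZ_p)$, which together with $\bL'(\ZZ_p)$ generates $\bL(\ZZ_p)$. So it contains $\overline\bN(p\ZZ_p)\bL(\ZZ_p)\bN(\ZZ_p)$, and $\Gamma^\flat=\Gamma_0(p)$.

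For the last claim, work in the split group over $\FF_p$, and let $\alpha$ be the root of our $\mathrm{SL}_2$. The Weyl group of $\bQ$ is the stabilizer of $\alpha$. The Weyl group of $\bL$ has three orbits on the roots, namely the roots of $\bN$, $\bL$, and $\overline\bN$. A double coset $\bP w\bQ$ is therefore determined by which of these sets contains $w\alpha$. As $\beta$ runs through the roots of $\bN$, the reflected root $s_\alpha\beta$ meets all three sets, since $\langle\beta,\alpha^\vee\rangle$ takes the values $0$, $1$, and $2$. Hence $\bG(\FF_p)=\bP(\FF_p)\,\iota\,\bL'(\FF_p)\bQ'(\FF_p)$, and strong approximation for $\bL'$ and $\bQ'$ completes the proof.
\end{proof}

\subsection{Formal Fourier-Jacobi series}\label{sec:formal}
Put $X:=\Gamma'\backslash\Gamma$, with base point $x_0$. By strong approximation, $\Gamma_0(p)$ acts transitively on $X$. A cusp form $F$ for $\Gamma_0$ therefore defines a family $(F_x)_{x\in X}$ by $F_{x_0\gamma}:=F|\gamma$ for $\gamma\in\Gamma_0(p)$.

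\begin{definition}
A \emph{symmetric family} with values in an $\cO$-module $H$ is a family $F=(F_x)_{x\in X}$ of formal series $F_x=\sum_Tc_x(T)e((T,Z))$, with $c_x(T)\in H$ and with $T\in N^{-1}\fJ(\ZZ)$ positive definite, such that $F_x(\gamma Z)=F_{x\gamma}(Z)$ for all $\gamma\in\Gamma_\infty$. Its Fourier-Jacobi coefficients are
\[
F_{x,M}(\tau,z):=\sum_{n,r}c_x\smat nr{r^*}M\,e\big(n\tau+N(r,z)\big).
\]
\end{definition}

We attach to $M$ the index $m_M(z):=N^2(M,z^*z)$. Then $\Delta(T)$ agrees with the quantity $\Delta$ of Section~\ref{sec:jacobi}, and \eqref{eq:sl2} induces the action $|_{k,m_M}$ on Fourier-Jacobi coefficients. By Lemma~\ref{la:reduction}, the coefficients of a symmetric family with bounded $\det T$ are represented by finitely many pairs $(x,T)$. In Proposition~\ref{prop:sturm}, and in the case $\Sigma'=\Sigma$ of Proposition~\ref{prop:convergence}, we do not use that $N$ is prime to $p$.

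\begin{proposition}\label{prop:sturm}
Let $k\ge1$, and let $F$ be a symmetric family with values in $K/\cO$. Suppose that for all $x$ and $M$ there is a weakly holomorphic Jacobi form $\phi$ of weight $k$ and index $m_M$ such that, for all $\gamma\in\Sigma$, the conjugate $\phi|\gamma$ has coefficients in $K$ with bounded denominators and reduces to $F_{x\gamma,M}$. If $c_x(T)=0$ whenever $\det T\le(k/6)^3$, then $F=0$.
\end{proposition}
\begin{proof}
Otherwise choose $c_x(T)\ne0$ with $\det T$ minimal. By Lemma~\ref{la:reduction} we may assume that $\Delta(T)\ge\frac12(\det T)^{1/3}>k/12$. All indices with the same block $M$ and with $\Delta\le k/12$ have smaller determinant, so their coefficients vanish for every element of $X$. Lemma~\ref{la:sturm} gives $F_{x,M}=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:convergence}
Let $\Sigma'$ be $\Sigma$ or $\Sigma_0(p)$. Let $F$ be a complex symmetric family such that every $F_{x,M}$ is a Jacobi cusp form of weight $k$ and index $m_M$, with $F_{x,M}|\gamma=F_{x\gamma,M}$ for $\gamma\in\Sigma'$. Then the $F_x$ converge to cusp forms, and $F_x|_k\gamma=F_{x\gamma}$ for all $\gamma$ in $\Gamma$ or $\Gamma_0(p)$, respectively.
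\end{proposition}
\begin{proof}
All constants below are independent of $M$. Let $h$ be the vector formed by the theta components of the $F_{x,M}$ for $x\in X$. It has $O(\det(M)^8)$ entries. Each is of the form $\sum c_x(T)e(\Delta(T)\tau)$, with exponents in a single class modulo $N^{-1}\ZZ$. The theta series transform unitarily in weight $8$. Hence $\|h|_{k-8}\gamma\|$, for $\gamma\in\Sigma$, depends only on $\Sigma'\gamma$, has period $p$, and is bounded for $\operatorname{Im}\tau\ge\frac12$. Put
\[
\|h\|_*:=\max_{\gamma\in\Sigma}\ \sup_{\operatorname{Im}\tau=1/2}\|(h|_{k-8}\gamma)(\tau)\|,\qquad
I(y):=\frac1N\int_0^N\|h(b+iy)\|^2\,db=\sum|c_x(T)|^2e^{-4\pi\Delta(T)y},
\]
where the sum is over the coefficients of $h$.

By the maximum principle, $\|h|_{k-8}\gamma\|\le\|h\|_*$ for $\operatorname{Im}\tau\ge\frac12$. Moving $\tau$ into the standard fundamental domain, we obtain $\|h(\tau)\|\le y^{-|k-8|}\|h\|_*$ for $y=\operatorname{Im}\tau\le1$. On the other hand, $\|h\|_*$ involves only the values of $h$ on a fixed compact set, which lies in $\operatorname{Im}\tau\ge2y_0$ for some $0<y_0\le1$. The Cauchy-Schwarz inequality, applied to each entry, gives $\|h\|_*^2\ll I(y_0)$. Thus
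\begin{equation}\label{eq:growth}
I(y)\ll y^{-2|k-8|}I(y_0)\qquad(0<y\le1).
\end{equation}
The terms of $I(y_0)$ with $\Delta>\Delta_0$ contribute at most $e^{-2\pi\Delta_0y_0}I(y_0/2)$. By \eqref{eq:growth}, this is at most $\frac12I(y_0)$ for a suitable constant $\Delta_0$. Taking $y=1/(1+\Delta(T))$ in \eqref{eq:growth}, we conclude that
\begin{equation}\label{eq:quantitative}
|c_x(T)|\ll(1+\Delta(T))^{|k-8|}\det(M)^4\,A(\Delta_0\det M),
\end{equation}
where $A(D):=\max\{|c_{x'}(T')|:\ x'\in X,\ \det T'\le D\}<\infty$.

By Lemma~\ref{la:reduction} we may assume that $\det M\le2(\det T)^{2/3}$. Also $\Delta(T)\le N^2\det T$. Hence \eqref{eq:quantitative} yields $A(D)\le D^CA(D^{3/4})$ for some constant $C$ and all large $D$, so that $A(D)\ll D^{4C}$. The series $F_x$ therefore converge absolutely. They transform as claimed under $\Gamma_\infty$ and $\Sigma'$, and Lemma~\ref{la:groups} gives the full transformation law.

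If $\Sigma'=\Sigma$, then cuspidality is clear. Let $\Sigma'=\Sigma_0(p)$ and $\gamma\in\Gamma$. By Lemma~\ref{la:groups}, $F_x|\gamma=F_{x'}|\iota g\delta$ with $g\in\bL'(\ZZ)$ and $\delta\in\bQ'(\ZZ)$. The $F_{x',M}$ are Jacobi cusp forms, so $F_{x'}|\iota$ and $F_{x'}|\iota g$ are supported on positive definite indices. In particular, the mean of $F_{x'}|\iota g$ over the real translations of $\tau$ vanishes. Since $\delta$ commutes with these translations, $F_x|\gamma$ has no term with $T_{11}=0$. This holds for all $\gamma$, so the Koecher principle and Lemma~\ref{la:reduction} show that $F_x$ is a cusp form.
\end{proof}

The following integrality statement is of the kind considered by Baily~\cite{Ba2}.

\begin{corollary}\label{cor:integral}
The cusp forms of weight $k$ for $\Gamma(Np)$ have a basis of forms $F$ such that all $F|\gamma$ $(\gamma\in\Gamma)$ have coefficients in $\cO$. In particular, $\rS_k(\cO)$ spans the cusp forms for $\Gamma_0$, and each of its elements has a nonzero scalar multiple with this property.
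\end{corollary}
\begin{proof}
Work with $Np$ in place of $N$ and with $X=\Gamma(Np)\backslash\Gamma$. Proposition~\ref{prop:convergence} identifies the cusp forms with the symmetric families which satisfy its hypotheses for $\Sigma'=\Sigma$. By (J3), this finite-dimensional space is stable under the automorphisms of $\CC$ over $\QQ(e(1/Np))$, acting on coefficients. So it has a basis with coefficients in $K$. Scale each basis element so that its coefficients with $\det T\le(k/6)^3$ are integral, and apply Proposition~\ref{prop:sturm} to its reduction modulo $\cO$. The $K$-span of this basis is stable under $\Gamma$ and contains every form with coefficients in $K$, which gives the remaining claims.
\end{proof}

\subsection{Ordinary $p$-adic series}\label{sec:ordinary}
Let $\fm$ be the maximal ideal of $\Lambda$. Let $\chi:\ZZ_p^\times\to\Lambda^\times$ be the continuous character with $\chi(u)=1+t$ and $\chi(\zeta)=\zeta^{k_0}$ for roots of unity $\zeta$. If $k\equiv k_0\pmod{d_p}$, then $\chi(v)\equiv v^k\pmod{P_k}$.

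\begin{definition}
For a $\Lambda$-module $H$ of finite cardinality, $\cV(H)$ is the module of $H$-valued symmetric families $F$ such that the $F_{x,M}$ form a bounded family of elements of $\bbJ_{m_M}\otimes H$, on which $\ZZ_p^\times$ acts through $\chi$, and which satisfy $F_{x,M}|\gamma=F_{x\gamma,M}$ for all $\gamma\in\Sigma$. For a finitely generated $\Lambda$-module $H$, put $\cV(H):=\varprojlim\cV(H/\fm^nH)$.
\end{definition}

The functor $\cV$ is left exact. Indeed, suppose that $F\in\cV(H)$ has coefficients in $H'\subseteq H$. Injectivity of expansions over $H/H'$ gives $F_{x,M}\in\bbJ_{m_M}\otimes H'$. If $B$ bounds the family, then so does $B\cap(\bbV\otimes H')$, since $\rJ_{0,m}$ is flat and $\cO[Y]$ is noetherian. By Lemma~\ref{la:operators}~c) and the congruence $q\equiv1\pmod N$, the operator $U$ acts on $\cV(H)$.

\begin{proposition}\label{prop:finite}
Let $H$ have finite cardinality, and let $F\in\cV(H)$.
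\begin{enumerate}[a)]
\item If $F_{x_0}=0$, then $F=0$.
\item The set $\{F|U^j:j\ge0\}$ is finite. Hence $\varepsilon=\lim_nU^{n!}$ is an idempotent on $\cV(H)$, whose image $\cW(H)$ consists of the $U$-periodic elements.
\item An element of $\cW(\FF)$ is determined by its coefficients with $\det T\le(k_0/6)^3$.
\end{enumerate}
\end{proposition}
\begin{proof}
The set of $x$ with $F_x=0$ is stable under $\Gamma_\infty$ and $\Sigma$. So a) follows from Lemma~\ref{la:groups}.

Let $H=\FF$. By boundedness, all $F_{x,M}$ lie in $\rJ_{w,m_M}/\varpi$ for a single $w\equiv k_0\pmod{p-1}$. Lemma~\ref{la:cartier} shows that for all large $j$, the Fourier-Jacobi coefficients of $F|U^j$ lie in $\rJ_{k_0,m_M}/\varpi$. Identify $\FF$ with $\varpi^{-1}\cO/\cO$. By Proposition~\ref{prop:sturm}, the elements of $\cV(\FF)$ with this last property are determined by their coefficients with $\det T\le(k_0/6)^3$. In particular, there are finitely many of them. This proves c), and it proves b) for $H=\FF$.

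In general, left exactness and induction on the length of $H$ show that $F$ is annihilated by a monic polynomial in $\ZZ[U]$. It is also annihilated by a power of $p$, and b) follows.
\end{proof}

The functor $\cW$ is $\Lambda$-linear and left exact on finite modules. It is therefore represented by a profinite $\Lambda$-module $\cN$, namely the Pontryagin dual of $\varinjlim\cW((\Lambda/\fm^n)^\vee)$. Each coefficient $c_x(T)$ is a natural map $\cW(H)\to H$, that is, an element of $\cN$. Let $c_1,\dots,c_l$ be the finitely many distinct ones with $\det T\le(k_0/6)^3$. By Proposition~\ref{prop:finite}~c) and the topological Nakayama lemma, they generate $\cN$. Passing to the limit, we obtain
\begin{equation}\label{eq:represent}
\cW(H):=\varepsilon\cV(H)=\operatorname{Hom}_\Lambda(\cN,H)
\end{equation}
for all finitely generated $\Lambda$-modules $H$.

\subsection{Variation of the weight}\label{sec:weight}
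Let $\cO'$ be the ring of integers of a finite extension of $K$, with maximal ideal $\fm'$. For $s\in1+\fm'$, we write $\cO'_s$ for $\cO'$ viewed as a $\Lambda$-algebra through $1+t\mapsto s$. Equation~\eqref{eq:represent} alone does not exclude that $\cW(\cO'_s)$ jumps at special values of $s$. The next lemma takes the place of the Hasse invariant.

\begin{lemma}\label{la:frobenius}
Let $Q:=\#(\cO'/\fm')$. Every $F\in\cW(\cO'_s)$ is congruent modulo $\fm'$ to an element of $\cW(\cO'_{s^Q})$.
\end{lemma}
\begin{proof}
The family $F^Q:=(F_x^Q)_x$ is symmetric. Each of its Fourier-Jacobi coefficients is a finite sum of products of $Q$ Fourier-Jacobi coefficients of $F$. These coefficients are therefore bounded and $\Sigma$-equivariant, and $\ZZ_p^\times$ acts on them by the $Q$-th power of the character of $F$. For the roots of unity $\zeta\in\ZZ_p^\times$ we have $\zeta^{k_0Q}=\zeta^{k_0}$, where for $p=2$ we use that $k_0$ is even. Thus $F^Q\in\cV(\cO'_{s^Q})$.

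Write $Q=q^j$. Since $F_x^Q\equiv F_x(QZ)\pmod{\fm'}$, we find that $\varepsilon(F^Q|U^j)\equiv\varepsilon F=F\pmod{\fm'}$.
\end{proof}

\begin{theorem}\label{thm:free}
There is a subset $I\subseteq\{1,\dots,l\}$ such that $(c_i)_{i\in I}$ defines an isomorphism $\cW(\Lambda)\cong\Lambda^I$, and an isomorphism $\cW(\cO'_s)\cong(\cO')^I$ for all $\cO'$ and all $s$ which are not roots of unity.
\end{theorem}
\begin{proof}
Let $\rho$ be the rank of $\cN$. The $\cO'$-module $\cW(\cO'_s)$ is free of rank at least $\rho$, with equality for all but finitely many $s$. Choose linearly independent $G_1,\dots,G_\rho\in\cW(\Lambda)$. For $J\subseteq\{1,\dots,l\}$ of cardinality $\rho$, let $\delta_J\in\Lambda$ be the corresponding minor of the matrix $(c_j(G_i))$. Among the nonzero minors of least order in $t$, choose $\delta_I$ whose leading coefficient has the largest absolute value. Denoting the value at $1+t=s$ by $\delta_J(s)$, we then have
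\begin{equation}\label{eq:minors}
|\delta_J(s)|\le|\delta_I(s)|\qquad\text{for all }J,
\end{equation}
and $\delta_I(s)\ne0$, whenever $s\ne1$ is sufficiently close to $1$.

Call $s$ \emph{good} if $\cW(\cO'_s)\to(\cO')^I$ is an isomorphism. This does not depend on $\cO'$. Since the source has rank at least $\rho$, it is equivalent to injectivity modulo $\fm'$. If $s\ne1$ is close to $1$, then the specializations of the $G_i$ span $\cW(\cO'_s)\otimes\QQ$. By \eqref{eq:minors} and Cramer's rule, an element of this space on which the $c_i$ with $i\in I$ are integral is integral on all generators $c_j$ of $\cN$. So such $s$ are good.

By Lemma~\ref{la:frobenius}, the reduction of $\cW(\cO'_s)$ is contained in that of $\cW(\cO'_{s^Q})$. Hence $s$ is good if $s^Q$ is good. If $s$ is not a root of unity, then $s^{Q^j}$ tends to $1$ and never equals $1$. Therefore all such $s$ are good.

For good $s$, each $c_j$ is an $\cO'$-linear combination of the $c_i$ with $i\in I$, as a function on $\cW(\cO'_s)$. Thus \eqref{eq:minors} holds for all $s$ which are not roots of unity. Write $\delta_J/\delta_I$ in lowest terms in the factorial ring $\Lambda$. By \eqref{eq:minors}, the denominator has no zero in the open unit disc, so up to a unit it is $\varpi^\mu$. If $\mu>0$, then the numerator is prime to $\varpi$, and its absolute value tends to $1$ as $|s-1|\to1$. This contradicts \eqref{eq:minors}. Hence $\delta_I$ divides every $\delta_J$. Another application of Cramer's rule shows that $\cW(\Lambda)\to\Lambda^I$ is an isomorphism.
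\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}
It remains to compare the formal theory with cusp forms.

\begin{proposition}\label{prop:comparison}
Let $k\ge1$ and $k\equiv k_0\pmod{d_p}$. The map $F\mapsto(F_x)_x$ embeds $\rS_k^{\ord}(\cO)$ into $\cW(\Lambda/P_k)$. It is bijective if $k\ge19$.
\end{proposition}
\begin{proof}
Let $F\in\rS_k^{\ord}(\cO)$. By Corollary~\ref{cor:integral} and Lemma~\ref{la:trace}, the family $(\varpi^jF_x)_x$ lies in $\cV(\Lambda/P_k)$ for some $j\ge0$. If $j>0$, then its reduction modulo $\varpi$ vanishes by Proposition~\ref{prop:finite}~a), and left exactness allows us to lower $j$. So $(F_x)_x\in\cV(\Lambda/P_k)$. This family and its image under $\varepsilon$ have the same component at $x_0$, and hence they are equal.

Conversely, let $k\ge19$ and $F\in\cW(\Lambda/P_k)$. The operator $U$ is bijective on $\cW(\Lambda/P_k)$, and $F$ is $U$-periodic modulo each power of $p$. For fixed $x$ and $M$, the sequence $\phi_i:=(F|U^{-i})_{x,q^iM}$ is therefore bounded. It is cuspidal, since the conjugates of $\phi_i$ are the $(F|U^{-i})_{x\gamma,q^iM}$. Proposition~\ref{prop:classical} shows that $F_{x,M}$ is a Jacobi cusp form of weight $k$ for $\Sigma(N)\cap\Sigma_0(p)$. By (J3) and Lemma~\ref{la:trace}, the relations $F_{x,M}|\gamma=F_{x\gamma,M}$ for $\gamma\in\Sigma_0(p)$ hold for the classical action. Proposition~\ref{prop:convergence} now shows that $F$ is the family attached to the cusp form $F_{x_0}$ for $\Gamma_0$. This form is integral and fixed by $\varepsilon$.
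\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathbf F_1,\dots,\mathbf F_\rho$ be the components at $x_0$ of a basis of $\cW(\Lambda)$. For $k\ge1$, the number $u^k$ is not a root of unity. By Theorem~\ref{thm:free} and Proposition~\ref{prop:comparison}, the $\cO$-span of the reductions of the $\mathbf F_i$ modulo $P_k$ contains $\rS_k^{\ord}(\cO)$ for all $k\ge1$ in the class of $k_0$, and these reductions are a basis of $\rS_k^{\ord}(\cO)$ if $k\ge19$. In particular, $\mathbf F_i\in\bbS$. It remains to show that the $\mathbf F_i$ are a basis of $\bbS$.

By Theorem~\ref{thm:free} and Proposition~\ref{prop:finite}~a), they are linearly independent modulo $\fm$. So there are indices $T_1,\dots,T_\rho$ at which their coefficients form a matrix in $\mathrm{GL}_\rho(\Lambda)$. Given an element of $\bbS$, we can subtract a unique $\Lambda$-linear combination of the $\mathbf F_i$ so that its coefficients at $T_1,\dots,T_\rho$ vanish. The difference then vanishes modulo $P_k$ for infinitely many $k$, and hence it is zero.
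\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:congruences}]
This follows from Theorem~\ref{thm:main}, since $k\equiv k'\pmod{p^{n-1}}$ implies $u^k\equiv u^{k'}\pmod{p^n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hecke}]
By strong approximation, the spherical Hecke algebra at $\ell$ is spanned by double cosets $\Gamma_0g\Gamma_0=\bigsqcup_i\Gamma_0g_i$, where $g\in\bG(\ZZ[1/\ell])$ and $g\equiv1\pmod{Np}$. Write $g_i=\gamma_ib_i$ with $\gamma_i\in\Gamma$ and $b_i\in\bP(\QQ)$. Then $b_i\in\bP(\ZZ[1/\ell])$, and reduction modulo $p$ shows that $\gamma_i\in\Gamma_0(p)$. Hence
\[
\sum_iF|_kg_i=\sum_i\nu_i^k\,F_{x_0\gamma_i}(b_iZ),
\]
where $\nu_i\in\pm\ell^\ZZ$ and where $Z\mapsto b_iZ$ is an affine map defined over $\ZZ[1/\ell]$. Replace $\nu_i^k$ by $\chi(\nu_i)$ and apply the right hand side to an element of $\cW(\Lambda)\cong\bbS$. We obtain a series over $\Lambda^{\mathrm{ur}}$. Its specializations in large weights are ordinary cusp forms, because the Hecke operator commutes with $U$. The last step of the proof of Theorem~\ref{thm:main} shows that this series lies in $\bbS\otimes\Lambda^{\mathrm{ur}}$.

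These operators generate a commutative $\Lambda^{\mathrm{ur}}$-algebra $\mathbb T$, which is finite and torsion free. By Theorem~\ref{thm:main}, the eigenvalues of $F$ define a prime of $\mathbb T$ above $P_k$. Let $\mathbb I$ be the quotient of $\mathbb T$ by a minimal prime contained in it. Then $\Lambda^{\mathrm{ur}}\subseteq\mathbb I$. Since $\mathbb T$ acts faithfully, the character $\mathbb T\to\mathbb I$ has an eigenvector over the fraction field of $\mathbb I$, and we may clear its denominators.
\end{proof}

\subsection{Example}\label{sec:example}
Let $\Gamma'=\Gamma$ and $k_0=20$. Since $(20/6)^3<38$, an element of $\bbS$ is determined by its coefficients at the classes of $T\in\fJ(\ZZ)$ with $\det T\le37$. So the rank of $\rS_k^{\ord}(\cO)$ for $k\equiv20\pmod{d_p}$ is bounded independently of both $k$ and $p$.

Let $F$ be the cusp form of weight $20$ which Kim and Yamauchi~\cite{KY} attach to the normalized elliptic cusp form $\sum a(n)e(n\tau)$ of weight $12$. Write $a(p)=\alpha+\beta$ with $\alpha\beta=p^{11}$. For $j\ge1$, the coefficient of $F$ at $p^j$ times the identity matrix is $\sum_{i=0}^{3j}b_i\alpha^{3j-i}\beta^i$. Here the $b_i$ are the coefficients of Karel's Siegel series~\cite{Kar}, which is a monic reciprocal polynomial over $\ZZ$ (see~\cite[\S6]{KY}). This coefficient of $F$ is therefore congruent to $a(p)^{3j}$ modulo $p$. If $p\nmid a(p)$, for instance if $p=11$ or $p=13$, then $\varepsilon F\ne0$, and consequently $\bbS\ne0$.

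\end{document}
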